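# Dini potential estimates for the generalized Stokes system, in the plane and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove pointwise estimates for the shear rate and the pressure of Stokes systems with $p$-growth. For the power law and similar stresses, the coefficients need only have Dini mean oscillation in $L^1$ at the point in question. The potential for the shear rate is smaller than those known even for the $p$-Laplace system. The estimates hold in the plane for all $p$, and in every dimension for nearly Newtonian stresses. We also construct a three-dimensional solution with unbounded shear rate, which shows that some such restriction is necessary for $n\ge3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $1<p<\infty$, $\mu\ge0$, and let $\mathbb S$ be the space of symmetric $n\times n$ matrices. We study local weak solutions $(u,\pi)\in W^{1,p}_{\rm loc}\times L^{p'}_{\rm loc}$ of
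$$\operatorname{div}A(x,Du)-\nabla\pi=\operatorname{div}F,\qquad \operatorname{div}u=0.\tag{1.1}$$
Here $Du$ is the symmetric gradient and $F\in L^{p'}_{\rm loc}(\Omega;\mathbb S)$. The Carathéodory map $A:\Omega\times\mathbb S\to\mathbb S$ always satisfies $A(x,0)=0$ and
$$(A(x,\xi)-A(x,\eta)):(\xi-\eta)\ge\nu K|\xi-\eta|^2,\qquad |A(x,\xi)-A(x,\eta)|\le LK|\xi-\eta|,\tag{A}$$
where $K=K(\xi,\eta)=(\mu^2+|\xi|^2+|\eta|^2)^{(p-2)/2}$.

Write $\langle\cdot\rangle_B$ for the mean over a ball $B$. Put $A_B(\xi)=\langle A(\cdot,\xi)\rangle_B$ and
$$\beta_B(x)=\sup_{\xi\ne0}\frac{|A(x,\xi)-A_B(\xi)|}{(\mu+|\xi|)^{p-1}}\le C(p,L).$$
For $B_r=B_r(x_0)$ and $B_{2R}\Subset\Omega$, define
$$\omega_q(r)=\langle\beta_{B_r}^q\rangle_{B_r}^{1/q},\qquad f_q(r)=\big\langle|F-\langle F\rangle_{B_r}|^q\big\rangle_{B_r}^{1/q},$$
$$[g]_s=\Big(\int_0^{2R}g(r)^s\,\frac{dr}r\Big)^{1/s},\qquad \Lambda=\langle\mu+|Du|\rangle_{B_R}^{\,p-1}.$$
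The potential $[f_q]_s$ increases with $q$. Up to constants and a doubling of $R$, it decreases with $s$. We write $F\in\mathrm{DMO}_q$ if $\int_0\sup_{x_0}f_q(r)\,dr/r<\infty$, with the supremum over any compact set. We define $A\in\mathrm{DMO}_q$ in the same way using $\omega_q$.

### Previous results

For $n=2$, Ma, Zhang and Zhou [MZZ, Theorem 1.4] state the estimate
$$|Du(x_0)|^{p-1}+|\pi(x_0)|\le C\big(\Lambda+\langle|\pi|\rangle_{B_R}+[f_{p'}]_{1/(p-1)}\big).\tag{1.2}$$
They assume $\int_0\bar\omega(r)^\gamma\,dr/r<\infty$. Here $\gamma<1/2$ is a structural exponent, and $\bar\omega(r)$ is the supremum of $\omega_1$ over all centres and all radii up to $r$.

The restriction to the plane comes from the decay estimate of Diening, Kaplický and Schwarzacher [DKS], who list its extension to $n\ge3$ as open. Lipschitz regularity for the autonomous homogeneous system in dimensions $n\ge3$ is likewise listed as open in [MZZ, Remark 1.5].

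For the $p$-Laplace system, Breit, Cianchi, Diening, Kuusi and Schwarzacher [BCDKS] bound $|\nabla u(x_0)|^{p-1}$ using $[f_{p'}]_1$.

For linear problems, $\mathrm{DMO}_1$ coefficients and data give a continuous gradient. This is due to Dong and Kim [DK], and to Choi and Dong [CD] for the Stokes system. For $p\neq2$, even in the scalar case, the results of Hästö, Lee and Ok [HLO] and of Lee and Ok [LO] require coefficients in $\mathrm{DMO}_q$ with $q>2$. Xu and Zhao use $L^2$ oscillations for singular equations and raise the $L^1$ case as a problem [XZ, Remark 1.3].

### New results

We use two further conditions.

**(S)** Whenever $\mu+|\xi|>0$, the map $A(x,\cdot)$ is differentiable at $\xi$, and for $|h|\le(\mu+|\xi|)/2$,
$$|A(x,\xi+h)-A(x,\xi)-\partial_\xi A(x,\xi)h|\le L_1(\mu+|\xi|)^{p-3}|h|^2 .$$

**(N)** We have $|p-2|\le\delta_n$, and (A) also holds with $\nu,L$ replaced by $a(x),(1+\delta_n)a(x)$ for some measurable $a>0$. The constant $\delta_n$ is that of Theorem 2.

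The power law $a(x)(\mu^2+|\xi|^2)^{(p-2)/2}\xi$, with $a$ bounded between positive constants, satisfies (A) and (S). It satisfies (N) when $|p-2|$ is small depending only on $n$; see Section 3.

**Theorem 1.** *Assume that $n=2$ or that (N) holds. There are $\varepsilon_0,C>0$, depending only on $n,p,\nu,L$ and, in (i), on $L_1$, such that the following holds at every Lebesgue point $x_0$ of $Du$ and $\pi$.*

*(i) If (S) holds and $[\omega_1]_1\le\varepsilon_0$, then*
$$|Du(x_0)|^{p-1}\le C\big(\Lambda+[f_1]_1+[f_{p'}]_{p'}\big),\tag{1.3}$$
$$|\pi(x_0)-\langle\pi\rangle_{B_{R/2}}|\le C\big(\Lambda+[f_{p'}]_1\big).\tag{1.4}$$

*(ii) Without (S), if $[\omega_2]_1\le\varepsilon_0$, then both left-hand sides are at most $C(\Lambda+[f_{p'}]_{\min\{1,p'/2\}})$.*

The smallness conditions hold for small $R$ as soon as the integrals converge at the single point $x_0$. Since $\omega_2\le C\omega_1^{1/2}$, part (ii) has weaker hypotheses than (1.2). It implies (1.2) for $p\ge2$, and its potential is smaller for $p>2$. For $p<2$, estimate (1.2) is false as stated, and Theorem 1 replaces it.

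Section 6 proves this last assertion. It also shows that the outer exponent $1$ in $[f_1]_1$ and $[\omega_1]_1$ is optimal, and that the potential in (1.3) is strictly smaller than that of [BCDKS].

Put $V(\xi)=(\mu^2+|\xi|^2)^{(p-2)/4}\xi$ and
$$\Phi(B)=\Phi(u,B)=\big\langle|V(Du)-\langle V(Du)\rangle_B|^2\big\rangle_B .$$

**Theorem 2.** *For every $n$ there is $\delta_n>0$ with the following property. Suppose that $A$ is independent of $x$, $F=0$, $|p-2|\le\delta_n$ and $L\le(1+\delta_n)\nu$. Then $\Phi(\theta B)\le C(n)\,\theta\,\Phi(B)$ for all $B\Subset\Omega$ and $0<\theta\le1$. In particular $Du$ is locally Hölder continuous.*

No smallness of the solution is required, and $\mu=0$ is allowed.

**Theorem 3.** *For every $n\ge3$ there is a smooth $A:\mathbb S\to\mathbb S$, satisfying (A) and (S) with $p=2$ and $\mu=1$, such that (1.1) with $F=0$ has a solution in $B_1$ for which $Du$ is unbounded near $0$.*

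So the question in [MZZ, Remark 1.5] has a negative answer in the generality in which it was posed, and (N) cannot be omitted from Theorem 1. We do not claim that this $A$ is a gradient. The power law with $n\ge3$ and $p$ far from $2$ remains open.

**Corollary 4.** *Assume (S), and that $n=2$ or (N) holds.*

*(a) If $A,F\in\mathrm{DMO}_1$, then $Du$ is continuous. If moreover $\mu>0$ or $F\in\mathrm{DMO}_{p'}$, then $\pi$ is continuous.*

*(b) Let $n=2<p$, replace $\operatorname{div}F$ by a finite vector measure $g$, and suppose $[\omega_1]_1\le\varepsilon_0$. Then at Lebesgue points*
$$|Du(x_0)|^{p-1}+|\pi(x_0)-\langle\pi\rangle_{B_{R/2}}|\le C\Lambda+C\int_{B_{2R}}\frac{d|g|(y)}{|y-x_0|}.$$

**Theorem 5.** *Consider the system $\operatorname{div}(a(x)|\nabla u|^{p-2}\nabla u)=\operatorname{div}F$ with $\nu\le a\le L$, for any $n\ge2$ and $1<p<\infty$. If $[\omega_1]_1\le\varepsilon_0$, then (1.3) holds with $\nabla u$ in place of $Du$. If $a,F\in\mathrm{DMO}_1$, then $u\in C^1$.*

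The main idea is to iterate two excess functionals. Energy methods show that $\Phi$ is summable over scales. This makes the error of linearization summable in $L^1$. A second excess, the $L^1$ distance from $u$ to affine maps, then controls the drift of the averages of $Du$. The use of an excess weaker than the energy is inspired by [DK]. The exit-time argument and the separation of degenerate from nondegenerate scales follow [KM, BCDKS].

## 2. Preliminaries

Constants depend only on the structural data unless a subscript indicates otherwise. All hypotheses are invariant under dilations, and under
$$(u,\mu,\pi,F,A)\mapsto\big(u/\lambda,\ \mu/\lambda,\ \lambda^{1-p}\pi,\ \lambda^{1-p}F,\ \lambda^{1-p}A(x,\lambda\,\cdot)\big).$$

Let $\phi(t)=(1+t)^{p-2}t^2$. We use the standard inequalities [DE]
$$|V(\xi)-V(\eta)|^2\approx K|\xi-\eta|^2\approx(\mu+|\xi|+|\xi-\eta|)^{p-2}|\xi-\eta|^2,\tag{2.1}$$
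$$st\le\varepsilon\phi(t)+C_\varepsilon(1+s)^{p'-2}s^2.\tag{2.2}$$
The constants in (2.1) are uniform for $p\in[3/2,3]$.

Set
$$|\xi|_\mu=(\mu^p+|V(\xi)|^2)^{1/p}\approx\mu+|\xi|,\qquad m(B)=\langle|Du|_\mu^p\rangle_B^{1/p}.$$
By homogeneity in $(\mu,\xi)$, the function $|\xi|_\mu$ is Lipschitz in $\xi$, uniformly in $\mu$.

The standard reverse Hölder inequality gives
$$m(B_{R/2})^{p-1}\le C\big(\Lambda+f_{p'}(R)\big).\tag{2.3}$$
See [DKS, Lemma 3.4] and [MZZ, Lemma 2.3]. Its proof uses only growth and coercivity.

Define the trace-free matrix $\xi_B$ by $V(\xi_B)=\langle V(Du)\rangle_B$. Then
$$|\xi_B|_\mu^p=m(B)^p-\Phi(B).\tag{2.4}$$

**Lemma 6.** *If $m(B)=1$, then for every $Q\in L^p(B;\mathbb S)$,*
$$\langle\phi(|Du-Q|)\rangle_B\le C\langle|V(Du)-V(Q)|^2\rangle_B+C\Phi(B).$$

*Proof.* Let $N(P)=|P|_\mu^{p/2}$, so that $|N(P)-N(Q)|\le|V(P)-V(Q)|$. We claim that
$$\phi(|P-Q|)\le C|V(P)-V(Q)|^2+C|N(P)-1|^2 .$$
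If $1/2\le N(P)\le2$, this follows from (2.1). Otherwise $1+N(P)\le3|N(P)-1|$, and we use $\phi(|P-Q|)\le C(1+N(P)^2+N(Q)^2)$. Finally, comparing with $N(\xi_B)$ and using (2.4) gives $\langle|N(Du)-1|^2\rangle_B\le4\Phi(B)$. ∎

## 3. The homogeneous system

**Proof of Theorem 2.** Put $s=2-\frac1{2n}$ and $q=\frac{ns}{n-1}$. Then $q>s'>2$. Assume $\nu=1$, $L=1+\delta$ and $|p-2|\le\delta$, where $\delta$ is so small that $s\le2-\delta$ and $2+\delta\le q$. Constants in this proof depend only on $n$.

Take $B=B_1$ with $\Phi(B)>0$, and let $\xi=\xi_B$ and $b=\mu+|\xi|$. Choose $t>0$ with $(b+t)^{p-2}t^2=\Phi(B)$. By scaling we may assume $b+t=1$, so that $\Phi(B)=t^2$. Put
$$v=\frac{u-\xi x}{t},\qquad \tilde A(h)=\frac{A(\xi+th)-A(\xi)}t .$$
The number $b+t|h|$ lies between $1$ and $|h|$. Hence (2.1) gives $\|Dv\|_{L^s(B_1)}\le C$.

With $K=K(\xi+th,\xi)$, expanding the square and using (A) gives
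$$|\tilde A(h)-Kh|^2\le3\delta K^2|h|^2 .$$
Also $K$ and $1/K$ are at most $(C\max\{|h|,|h|^{-1}\})^\delta$. Since $q/s'>1$, it follows that
$$|\tilde A(h)-h|\le\varepsilon(\delta)(1+|h|^{q/s'}),\qquad \varepsilon(\delta)\to0\ \text{ as }\delta\to0.\tag{3.1}$$

Subtract a rigid motion from $v$. By Korn's inequality and Fubini's theorem, there is $r\in(1/2,1)$ with $\|v\|_{W^{1,s}(\partial B_r)}\le C$. Our choice of $q$ gives the embedding $W^{1,s}(\partial B_r)\subset W^{1-1/q,q}(\partial B_r)$.

Let $z$ solve the classical homogeneous Stokes system in $B_r$ with boundary values $v$. By the $L^q$ theory [G, Theorem IV.6.1], $\|z\|_{W^{1,q}(B_r)}\le C$. By interior regularity, $|Dz|+|\nabla Dz|\le C_1$ in $B_{1/4}$.

The function $v-z$ is an admissible test function for both systems. By (A), (3.1) and Hölder's inequality with exponents $s',s$,
$$\begin{aligned}t^{-2}\int_{B_r}|V(Du)-V(\xi+tDz)|^2&\le C\int_{B_r}(\tilde A(Dv)-\tilde A(Dz)):(Dv-Dz)\\&=C\int_{B_r}(Dz-\tilde A(Dz)):(Dv-Dz)\le C\varepsilon(\delta).\end{aligned}$$

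For $|h_1|,|h_2|\le C_1$ we have
$$|V(\xi+th_1)-V(\xi+th_2)|^2\le Ct^2|h_1-h_2|^{3/2}.$$
Indeed, if $t\le1/(4C_1+4)$, then $\mu+|\xi+th_i|\approx1$ and (2.1) applies. Otherwise $t\approx1$, and $V$ is $3/4$-Hölder on bounded sets, uniformly in $\mu\le1$.

Therefore, for $\theta\le1/4$,
$$\Phi(B_\theta)\le C\big(\theta^{3/2}+\theta^{-n}\varepsilon(\delta)\big)\Phi(B_1).$$
Choose first $\theta$ and then $\delta$ so that the factor is at most $\theta$. Iteration and Campanato's theorem finish the proof. ∎

**The power law satisfies (N).** Let $A(\xi)=(\mu^2+|\xi|^2)^{(p-2)/2}\xi$. Integrating $\partial A$ along a segment gives $A(\xi)-A(\eta)=\mathbb B(\xi-\eta)$ with $\mathbb B$ symmetric. The eigenvalues of $\mathbb B$ lie between $\min\{1,p-1\}$ and $\max\{1,p-1\}$ times $K\int_0^1\zeta(\tau)^{p-2}d\tau$, where
$$\zeta(\tau)^2=\frac{\mu^2+|\tau\xi+(1-\tau)\eta|^2}{\mu^2+|\xi|^2+|\eta|^2}.$$
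We have $|\tau-\tau_0|\le\zeta(\tau)\le1$ for $\tau_0=|\eta|/(|\xi|+|\eta|)$. So the integral tends to $1$ uniformly as $p\to2$, which proves the assertion.

**The frozen systems.** Under the hypotheses of Theorem 1, let $w$ solve the homogeneous system with stress $A_B$ in a ball $B'$. Then $\Phi(w,\theta B')\le C\theta^{2\alpha}\Phi(w,B')$ for a structural $\alpha\in(0,1]$. For $n=2$ this is [DKS, Theorem 3.8], which holds for every autonomous stress satisfying (A). Under (N) it is Theorem 2, because the bounds in (N) pass to averages. By Campanato's theorem,
$$\sup_{x,y\in\theta B'}|V(Dw(x))-V(Dw(y))|^2\le C\theta^{2\alpha}\Phi(w,B'),\qquad 0<\theta\le\tfrac12.\tag{H}$$
This is the only way in which the hypothesis "$n=2$ or (N)" is used below.

## 4. Two one-step estimates

In this section $0<\theta\le1/4$. Quantities without an argument refer to a fixed ball $B\Subset\Omega$ with $m>0$. If $m=0$, then $u$ is a rigid motion in $B$, and the estimates hold with every term containing $m$ omitted.

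Let $\Upsilon(t)=t^{\min\{2,p'\}}+t^{p'}$, and for $M>0$ let
$$\mathcal D(M)=\omega_2^2+\big\langle\Upsilon(M^{1-p}|F-\langle F\rangle_B|)\big\rangle_B .$$
Note that $M^p\mathcal D(M)$ is nondecreasing in $M$.

**Lemma 7.** *We have*
$$\Phi(\theta B)\le C\theta^{2\alpha}\Phi+C_\theta m^p\mathcal D(m),\tag{4.1}$$
$$|m(\theta B)^{p/2}-m^{p/2}|^2\le C\Phi+C_\theta m^p\mathcal D(m).\tag{4.2}$$

*Proof.* Normalize $B=B_1$, $m=1$ and $\langle F\rangle_B=0$. Put $g=|V(Du)-V(\xi_B)|^2$. Divide $B_1\setminus B_{1/2}$ into annuli of equal small width $\tau$. One of them, $U=B_r\setminus B_{r-\tau}$, satisfies $\int_Ug\le C\tau\Phi$.

Let $w\in u+W^{1,p}_0(B_r)$ solve the homogeneous system with stress $A_B$. Testing with $w-u$ gives $\int_{B_r}(\mu+|Dw|)^p\le C$. By (H) on balls of radius $\tau$,
$$(\mu+|Dw|)^p\le C\tau^{-n}\quad\text{in }B_{r-\tau}.\tag{4.3}$$
Testing both systems with $u-w$ gives
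$$\int_{B_r}(A(x,Du)-A_B(Dw)):(Du-Dw)=\int_{B_r}F:(Du-Dw).$$

For $P,Q\in\mathbb S$ let $b=\mu+\min\{|P|,|Q|\}$. Add and subtract $A_B(P)$ if $|P|\le|Q|$, and $A(x,Q)$ otherwise. This yields
$$\begin{aligned}(A(x,P)-A_B(Q)):(P-Q)&\ge 2c|V(P)-V(Q)|^2-\beta_Bb^{p-1}|P-Q|\\&\ge c|V(P)-V(Q)|^2-C\beta_B^2b^p.\end{aligned}$$
For $b>0$, the last step uses (2.2), the boundedness of $\beta_B$, and $|V(P)-V(Q)|^2\approx b^p\phi(|P-Q|/b)$.

Take $P=Du$ and $Q=Dw$. In $B_{r-\tau}$ we bound $b^p$ by (4.3). In $U$ we use $b^p\le(\mu+|Du|)^p\le C(1+g)$. Thus $I=\int_{B_r}|V(Du)-V(Dw)|^2$ satisfies
$$I\le C\tau^{-n}\omega_2^2+C\tau\Phi+C\int_{B_r}|F||Du-Dw| .$$
By (2.2) and Lemma 6, with $w$ extended by $u$, the last term is at most $C\tau(I+\Phi)+C_\tau\int_B\Upsilon(|F|)$. Choosing $\tau\le\theta^{n+2}$ small enough, we obtain
$$I\le C\theta^{n+2}\Phi+C_\theta\mathcal D(1).$$

Now (H) gives
$$\Phi(B_\theta)\le C\theta^{-n}I+C\theta^{2\alpha}(\Phi+I),\qquad \langle g\rangle_{B_\theta}\le C\theta^{-n}I+C(\Phi+I).$$
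The first inequality proves (4.1). The second proves (4.2), because the triangle inequality in $L^2$ gives $|m(B_\theta)^{p/2}-1|\le\langle g\rangle_{B_\theta}^{1/2}+\Phi^{1/2}$. ∎

Fix $0\le\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. Let $E(B)$ and $\Pi(B)$ be the averages of $Du$ and $\pi$ against $\rho$, rescaled to $B$. For a ball of radius $r$ define
$$\psi(B)=r^{-1}\inf\{\langle|u-\ell|\rangle_B:\ \ell\text{ affine},\ \operatorname{div}\ell=0\}.$$
Put $e=\Phi/m^p\le1$. Let $\kappa=1$ in case (i) of Theorem 1, and $\kappa=1/2$ in case (ii).

**Lemma 8.** *We have*
$$\psi+\big||E|_\mu-m\big|\le Cme^{1/2},\qquad|E(\theta B)-E|\le C_\theta\psi,\tag{4.4}$$
$$\psi(\theta B)\le C\theta\psi+C_\theta m\,(e^\kappa+\omega_1+m^{1-p}f_1),\tag{4.5}$$
$$|\Pi(\theta B)-\Pi|\le C_\theta\big(m^{p-2}\psi+m^{p-1}(e^\kappa+\omega_1)+f_1\big).\tag{4.6}$$

*Proof.* Normalize as before and write $\xi=\xi_B$. Lemma 6 gives $\langle\phi(|Du-\xi|)\rangle_B\le Ce$. Hence
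$$\|Du-\xi\|_{L^{\min\{p,2\}}(B)}\le Ce^{1/2}.$$
The Korn–Poincaré inequality and (2.4) now give the first part of (4.4). The second part follows by subtracting $\ell$ from $u$ and integrating by parts.

*Linearization.* If $\kappa=1$ and $e\le1/2$, let $\mathbb L=\partial A_B(\xi)$. Otherwise let $\mathbb L$ be the identity. When $e\le1/2$, (2.4) gives $\mu+|\xi|\approx1$. So in all cases $\mathbb Lh:h\ge c|h|^2$ and $|\mathbb L|\le C$. We have
$$\operatorname{div}\mathbb LDu-\nabla\pi=\operatorname{div}H,\qquad H=F-A(x,Du)+A_B(\xi)+\mathbb L(Du-\xi).\tag{4.7}$$
We claim that
$$\|H\|_{L^1(B)}\le C(e^\kappa+\omega_1+f_1).\tag{4.8}$$
This is immediate if $e>1/2$. If $e\le1/2$, then (A) and (S) give, for all $h\in\mathbb S$,
$$|A_B(\xi+h)-A_B(\xi)-\mathbb Lh|\le C\phi(|h|).$$
For $\kappa=1/2$, the same bound holds with an extra term $C|h|$, by (A) alone. Moreover
$$|A(x,Du)-A_B(Du)|\le\beta_B(\mu+|Du|)^{p-1}\le C\beta_B+C\phi(|Du-\xi|).$$
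Integrating these bounds proves (4.8).

*The linear estimate.* The constant-coefficient system (4.7) is elliptic, and its velocity symbol is smooth and homogeneous of degree $-2$. Convolving $H1_B$ with the gradient of the fundamental solution, which is $O(|x|^{1-n})$, gives a divergence-free distributional solution $v$ with $\|v\|_{L^1(B)}\le C\|H\|_{L^1(B)}$.

For every divergence-free affine $\ell$, the function $u-v-\ell$ solves the homogeneous linear system. Interior estimates therefore give
$$\sup_{B_{1/2}}|\nabla^2(u-v)|\le C(\psi+\|H\|_{L^1(B)}).$$
Comparing $u$ with the first-order Taylor polynomial of $u-v$ at $0$, we get $\psi(B_\theta)\le C\theta\psi+C_\theta\|H\|_{L^1(B)}$. This proves (4.5).

Finally, choose $\zeta\in C_c^\infty(B;\mathbb R^n)$ with $\operatorname{div}\zeta=\theta^{-n}\rho(\cdot/\theta)-\rho$. Then
$$\Pi(B_\theta)-\Pi=\int(\mathbb LD(u-\ell)-H):D\zeta .$$
One integration by parts and (4.8) give (4.6). ∎

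## 5. Proof of the potential estimates

Let $B^k=\theta^kB_{R/2}$. A subscript $k$ refers to this ball. The structural constant $\theta$ is chosen so small that the leading factors in (4.1) and (4.5) are at most $1/4$ and Lemma 10 below holds.

Each $g\in\{\omega_q,f_q\}$ satisfies $g(r)\le Cg(r')$ for $r\le r'\le2r$. Hence
$$g(R)^s+\sum_kg_k^s\le C[g]_s^s.\tag{5.1}$$

For $M>0$ put $\hat f_{q,k}=M^{1-p}f_{q,k}$ and
$$d_k(M)=\omega_{1,k}+\hat f_{1,k}+\mathcal D_k(M)^\kappa .$$
Using $\omega_2^2\le C\omega_1$, $\Upsilon(t)\le t+2t^{p'}$ and Hölder's inequality, we get
$$d_k(M)\le C\begin{cases}\omega_{1,k}+\hat f_{1,k}+\hat f_{p',k}^{\,p'},&\kappa=1,\\[2pt] \omega_{2,k}+\hat f_{p',k}+\hat f_{p',k}^{\,p'/2},&\kappa=1/2.\end{cases}\tag{5.2}$$

### The shear rate

**Lemma 9.** *Suppose that $m_k\le M$ for $i\le k\le j$, and that*
$$\eta:=(\Phi_i/M^p)^\kappa+\sum_{k\ge i}d_k(M)\le1.$$
*Let $\sigma>0$ and $i\le a\le b\le j$, and suppose $m_k\ge\sigma M$ for $a<k<b$. Then*
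$$|E_b-E_a|+|m_b-m_a|\le C_\sigma M\eta^{\gamma},\qquad\gamma=1/\max\{p,2\}.$$

*Proof.* Put $y_k=(\Phi_k/M^p)^\kappa$. By (4.1) and the monotonicity of $M^p\mathcal D(M)$, we have $y_{k+1}\le\frac12y_k+Cd_k(M)$. Hence $\sum_{k=i}^jy_k\le C\eta$.

Since $m_ke_k^{1/2}\le M(\Phi_k/M^p)^\gamma$, (4.4) gives
$$\psi_k+\big||E_k|_\mu-m_k\big|\le CM\eta^\gamma\qquad(i\le k\le j).\tag{5.3}$$
For $a<k<b$, (4.5) gives $\psi_{k+1}\le\frac12\psi_k+C_\sigma M(y_k+d_k(M))$. Therefore, if $a<b$,
$$|E_b-E_a|\le C\sum_{k=a}^{b-1}\psi_k\le C(\psi_a+\psi_{a+1})+C_\sigma M\eta\le C_\sigma M\eta^\gamma .$$
The bound for $m_b-m_a$ follows from (5.3). ∎

In case (i), put $s=1$ and
$$\mathcal P=\sum_kf_{1,k}+\Big(\sum_kf_{p',k}^{p'}\Big)^{1/p'}.$$
In case (ii), put $s=\min\{1,p'/2\}$ and $\mathcal P=(\sum_kf_{p',k}^s)^{1/s}$. Let $\lambda^{p-1}=m_0^{p-1}+\mathcal P$, which we may assume to be finite. We claim that
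$$\sup_km_k\le T\lambda\tag{5.4}$$
for a structural constant $T\ge2$.

If not, let $j$ be the first index with $m_j>T\lambda$. Take $M=m_j$ and $i=0$. By (5.1) and (5.2),
$$\eta\le C\big(\varepsilon_0+T^{-(p-1)/2}\big).$$
Let $a<j$ be the last index with $m_a\le M/2$. Lemma 9 with $\sigma=1/2$ gives $M/2\le m_j-m_a\le CM\eta^\gamma$. This is false when $\varepsilon_0$ is small and $T$ is large, which proves (5.4).

We have $|E_k|\le Cm_k$ and $E_k\to Du(x_0)$. So (5.4), (2.3) and (5.1) prove the estimates for $Du$ in both parts of Theorem 1.

### The pressure

Here we must also sum over the scales at which $m_k$ is small. Put
$$X_k=m_k^{p-2}\psi_k,\qquad Y_k=m_k^{p-1}e_k^\kappa,\qquad W_k=m_k^{p-1}\min\{1,d_k(m_k)\},$$
with all three equal to $0$ if $m_k=0$. By (4.4), $X_k+Y_k\le Cm_k^{p-1}$.

**Lemma 10.** *If $\theta$ is small enough, then*
$$Y_{k+1}\le\tfrac12Y_k+C_\theta W_k,\qquad X_{k+1}\le\tfrac12X_k+C_\theta(Y_k+W_k).$$

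*Proof.* The case $m_k=0$ is trivial, so normalize $m_k=1$. Since $m_{k+1}\le C_\theta$, both inequalities hold whenever $d_k(1)$ exceeds a given positive threshold depending on $\theta$. We may therefore assume that $W_k=d_k(1)$ and, by (4.2), that
$$|m_{k+1}^{p/2}-1|^2\le C_1e_k+\tfrac18,$$
with $C_1$ independent of $\theta$. In particular $m_{k+1}$ is bounded independently of $\theta$.

Let $\sigma^{p/2}\le1/2$. If $m_{k+1}\le\sigma$, then $e_k\ge1/(8C_1)$. Hence
$$X_{k+1}+Y_{k+1}\le C\sigma^{p-1}\le\tfrac12Y_k,$$
once $\sigma$ is fixed small, independently of $\theta$.

If $m_{k+1}>\sigma$, then (4.1) and (4.5) give
$$Y_{k+1}\le C\theta^{2\alpha\kappa}Y_k+C_\theta W_k,\qquad X_{k+1}\le C\theta X_k+C_\theta(Y_k+W_k),$$
with $C$ independent of $\theta$. Now choose $\theta$ small. ∎

Write $\omega=\omega_1$ in case (i) and $\omega=\omega_2$ in case (ii). By (5.2),
$$W_k\le C\big(m_k^{p-1}\omega_k+m_k^{(p-1)(1-s)}f_{p',k}^s\big).\tag{5.5}$$
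By (5.4), $m_k^{p-1}\le C(\Lambda+[f_{p'}]_s)$. Summing the inequalities of Lemma 10 and using (4.6), we obtain
$$\sum_k|\Pi_{k+1}-\Pi_k|\le Cm_0^{p-1}+C\sum_k\big(W_k+m_k^{p-1}\omega_k+f_{1,k}\big)\le C\big(\Lambda+[f_{p'}]_s\big).$$
The usual pressure estimate in a ball (Nečas' inequality) gives
$$|\Pi_0-\langle\pi\rangle_{B_{R/2}}|\le C(m_0^{p-1}+f_{p',0}).$$
Since $\Pi_k\to\pi(x_0)$, Theorem 1 is proved. ∎

### Consequences

**Proof of Corollary 4.** (a) Telescoping averages shows that $F$ is locally bounded, so $f_{p'}^{p'}\le Cf_1$ locally. Let $x_0$ range over a compact set and fix a small $R$. By (5.4), $m_k\le M$ for all $k$ and $x_0$, for some $M>0$.

By (5.2), $\sum_{k\ge i}d_k(M)\to0$ uniformly in $x_0$. By (4.1), $\Phi_i\to0$ uniformly as well. So the number $\eta=\eta_i$ of Lemma 9 tends to $0$ uniformly.

Fix $\sigma>0$ and $i\le a<b$. If $m_k\ge\sigma M$ throughout $[a,b]$, apply Lemma 9 directly. Otherwise let $a'$ and $b'$ be the first and last indices in $[a,b]$ at which this fails, and apply the lemma to $[a,a']$ and $[b',b]$. Since $|E_{a'}|+|E_{b'}|\le C\sigma M$, in both cases
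$$|E_b-E_a|\le C\sigma M+C_\sigma M\eta_i^\gamma .$$
Thus the continuous functions $x_0\mapsto E_k$ converge uniformly, and $Du$ is continuous.

If $F\in\mathrm{DMO}_{p'}$, then $\sum W_k$ converges uniformly by (5.5). If $\mu>0$, the same is true because $\mu\le m_k\le M$ gives $W_k\le C_{\mu,M}d_k(M)$. Lemma 10 and (4.6) then show that $\Pi_k$ converges uniformly.

(b) Let $\mathcal K$ be the symmetric gradient of the fundamental solution of $\operatorname{div}D$. It is smooth away from $0$ and homogeneous of degree $-1$. Then $F=\mathcal K*(g|_{B_{2R}})$ is symmetric, and $\operatorname{div}F=g$ in $B_{2R}$.

Since $p'<2$, the $L^{p'}$ mean oscillation of $\mathcal K(\cdot-y)$ on $B_r(x_0)$ is at most $C\min\{r|y-x_0|^{-2},r^{-1}\}$. Minkowski's inequality gives
$$[f_{p'}]_1\le C\int_{B_{2R}}|y-x_0|^{-1}\,d|g|(y).$$
Now use (1.4), and (5.4) with $\mathcal P\le C[f_{p'}]_1$. ∎

**Proof of Theorem 5.** The frozen solutions are $p$-harmonic maps, so (H) holds for $\nabla w$ in every dimension [DSV, Theorem 6.4]. Inequality (2.3) is classical in this setting. Lemmas 6–9, estimate (5.4) and the continuity argument above apply with $\nabla u$ in place of $Du$. One omits the pressure and the divergence constraint, and uses Poincaré's inequality in place of Korn's. ∎

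## 6. Sharpness

**The exponent for the data.** Let $n=2$, $l=\log(1/|x|)$ and $h=\log l$. Near the origin set
$$u=2^{-1/2}(\partial_2,-\partial_1)(x_1x_2h),\qquad\pi=0,\qquad F=A(Du),$$
where $A(\xi)=(\mu^2+|\xi|^2)^{(p-2)/2}\xi$. Cutting off the stream function gives zero boundary values if desired.

With $Q=2^{-1/2}\operatorname{diag}(1,-1)$, we have
$$Du=hQ+O(1/l),\qquad|\nabla F|\le\frac{Ch^{p-2}}{|x|\,l}.$$
The Sobolev–Poincaré inequality with an exponent below $2$ gives $f_q(r)\le C_{q,\varepsilon}(\log\frac1r)^{\varepsilon-1}$ for all $\varepsilon>0$ and $q<\infty$, uniformly for centres near $0$.

Hence $[f_q]_s$ is bounded near $0$ for every $s>1$, while $Du$ is unbounded. Taking $s=1/(p-1)$ disproves (1.2) for $p<2$.

**The exponent for the coefficients.** Keep $u$ and $F$, with $\mu=0$. The symmetric field
$$\Sigma=2^{-3/2}\operatorname{cof}\nabla^2\big(h^{p-1}(x_2^2-x_1^2)\big)$$
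is divergence free, and $|\Sigma-F|+|x||\nabla\Sigma|\le Ch^{p-2}/l$. The linear map $\mathbb M=(\Sigma-F)\otimes F/|F|^2$ on $\mathbb S$ therefore satisfies $|\mathbb M|+|x||\nabla\mathbb M|\le C/l$.

Near $0$, the stress $A(x,\xi)=(\mathrm{Id}+\mathbb M(x))|\xi|^{p-2}\xi$ satisfies (A) and (S), and $\operatorname{div}A(x,Du)=\operatorname{div}\Sigma=0$. Here $\omega_q(r)\le C_q/\log\frac1r$ uniformly. So smallness of $[\omega_q]_s$ does not suffice for any $s>1$.

**The gain from $L^1$ oscillations.** Let $F_N$ depend only on $x_1$ and have period $2^{-N}$. In each period let it consist of one tent of height $1$ and width $w=2^{-N}/N$. Take $2R=1$.

For every centre, $f_1(r)\le C\min\{r/w,w/r\}$ when $r\le2^{-N}$, and $f_1(r)\le C/N$ otherwise. Hence
$$[f_1]_1+[f_{p'}]_{p'}\le C .$$
On the other hand, $f_q(r)\ge cN^{-1/q}$ for large $N$ and $r\ge C2^{-N}$. So $[f_q]_1\ge cN^{1-1/q}\to\infty$ for every $q>1$. By the uniform boundedness principle, there are functions in $\mathrm{DMO}_1$ that lie in no $\mathrm{DMO}_q$ with $q>1$.

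## 7. A singular solution in three dimensions

We prove Theorem 3. As in the counterexamples of Šverák–Yan [SY] and Mooney–Savin [MS] for the full gradient, we choose a homogeneous solution first and then construct the equation. The notation of this section is independent of the preceding ones.

### Step 1: velocity and stress

In $\mathbb R^3$ write $r=|x|$, $\hat x=x/r$, $t=\hat x_3$, $\varrho=\sqrt{1-t^2}$ and $e=e_3$. Let $v\odot w=\frac12(v\otimes w+w\otimes v)$, and let $X^\circ$ be the trace-free part of $X$. Let $h+ih^*=(x_1+ix_2)^3$. For $a$ near $0$ define
$$u^0=\tfrac12r^{1+a}\big((a+3)e-(1+a)t\hat x\big),\qquad u^1=(\partial_2,-\partial_1,0)(r^{a-1}h^*),$$
$$\sigma^0=r^a\Big(e\odot\hat x+\frac{a-1}2\,t\,\hat x\otimes\hat x-\frac{a+3}2\,tI\Big),\qquad\sigma^1=\begin{pmatrix}-\partial_{22}&\partial_{12}&0\\\partial_{12}&-\partial_{11}&0\\0&0&0\end{pmatrix}(r^{a-1}h).$$
All four fields are divergence free. For $\sigma^0$ this follows from
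$$\operatorname{div}(r^ae\odot\hat x)=\tfrac12r^{a-1}\big((a+3)e+(a-1)t\hat x\big),$$
$$\operatorname{div}(r^at\,\hat x\otimes\hat x)=(a+2)r^{a-1}t\hat x,\qquad\nabla(r^at)=r^{a-1}\big(e+(a-1)t\hat x\big).$$
For small $|a|$ these identities also hold across the origin, in the sense of distributions.

Put $u=u^0+\varepsilon u^1$ and $\sigma=\sigma^0+\varepsilon\sigma^1$. Define the one-homogeneous Lipschitz maps
$$\mathcal E(x)=r\,Du(\hat x),\qquad\mathcal S(x)=r\,\sigma(\hat x)^\circ,$$
and split them accordingly as $\mathcal E=\mathcal E^0+\varepsilon\mathcal E^1$ and $\mathcal S=\mathcal S^0+\varepsilon\mathcal S^1$.

### Step 2: strong monotonicity

We show that there are $\varepsilon>0$, $a<0$ and $c>0$ with
$$(\mathcal E(x)-\mathcal E(y)):(\mathcal S(x)-\mathcal S(y))\ge c|x-y|^2\qquad(x,y\in\mathbb R^3).\tag{7.1}$$
Both maps depend continuously on $a$ in the Lipschitz norm. It therefore suffices to prove (7.1) for $a=0$. In that case
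$$\mathcal E^0=\mathcal L+\tfrac12\mathcal T,\qquad\mathcal S^0=\mathcal L-\tfrac12\mathcal T,\qquad\mathcal L(x)=(e\odot x)^\circ,\qquad\mathcal T(x)=x_3(\hat x\otimes\hat x)^\circ .$$

By homogeneity and continuity, we may assume that $v=x-y$ is a unit vector and that the segment $[y,x]$ avoids $0$. Let $\Delta$ denote the increment along this segment. Writing $\hat x,t,\varrho$ for the values at a running point of the segment, put
$$J=\int_{[y,x]}\big(\varrho^2+t^2(v\cdot\hat x)^2\big)\le1 .$$

With $v_\perp=v-(v\cdot\hat x)\hat x$, we compute
$$|\mathcal L(v)|^2=\tfrac12+\tfrac16v_3^2,\qquad\partial_v\mathcal T=v_3(\hat x\otimes\hat x)^\circ+2t\,\hat x\odot v_\perp,\qquad|\partial_v\mathcal T|^2=\tfrac23v_3^2+2t^2|v_\perp|^2 .$$
By Jensen's inequality,
$$\Delta\mathcal E^0:\Delta\mathcal S^0=|\mathcal L(v)|^2-\tfrac14|\Delta\mathcal T|^2\ge\tfrac12\int_{[y,x]}(1-t^2|v_\perp|^2)=\tfrac12J.\tag{7.2}$$
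This bound degenerates only for horizontal directions near the $x_3$-axis. The perturbation removes that degeneracy.

Since $|e-t\hat x|=\varrho$, we have $|v_3|\le\varrho+|t\,v\cdot\hat x|$. Also
$$\partial_v\mathcal S^0=(e-t\hat x)\odot v+t(v\cdot\hat x)\,\hat x\otimes\hat x+O(|v_3|).$$
Hence
$$v_3^2\le2J,\qquad|\Delta\mathcal S^0|\le C\sqrt J.\tag{7.3}$$

Let $\mathcal H(x)=\nabla^2h(x)$. This map is linear, with $|\mathcal H(v)|^2=72(1-v_3^2)$ and $\mathcal H(v):\mathcal L(v)=0$. By the Cauchy–Riemann equations and the product rule,
$$\mathcal E^1-\mathcal H=O(r\varrho^2),\qquad\mathcal S^1-\mathcal H=O(r\varrho^3).$$
The extra power in the second estimate arises because $\sigma^1$ involves only $\partial_1$ and $\partial_2$. Both remainders are one-homogeneous and smooth away from $0$, so their gradients are $O(\varrho)$ and $O(\varrho^2)$ respectively. Thus
$$|\Delta\mathcal E^1-\mathcal H(v)|\le C\sqrt J,\qquad|\Delta\mathcal S^1-\mathcal H(v)|\le CJ.\tag{7.4}$$

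Using $\mathcal E^0=2\mathcal L-\mathcal S^0$, (7.3) and (7.4), we find
$$\Delta\mathcal E^0:\Delta\mathcal S^1+\Delta\mathcal E^1:\Delta\mathcal S^0=2\mathcal L(v):(\Delta\mathcal S^1-\mathcal H(v))+\Delta(\mathcal E^1-\mathcal S^1):\Delta\mathcal S^0=O(J).$$
By (7.4) we also have $\Delta\mathcal E^1:\Delta\mathcal S^1\ge\frac12|\mathcal H(v)|^2-CJ$. Together with (7.2) and (7.3), this gives, for small $\varepsilon$,
$$\Delta\mathcal E:\Delta\mathcal S\ge\tfrac14J+36\varepsilon^2(1-v_3^2)\ge\tfrac18v_3^2+36\varepsilon^2(1-v_3^2).$$
This proves (7.1). Fix such an $\varepsilon$, and then a small $a<0$.

### Step 3: the constitutive law

By (7.1), $\mathcal E$ is bi-Lipschitz onto a closed cone $\Gamma\subset\mathbb S$, and $\Gamma\setminus\{0\}$ is a smooth embedded submanifold. If $n>3$, we pad matrices and vectors with zeros and let all fields be independent of $x_4,\dots,x_n$.

For small $\tau>0$, the map $G(\mathcal E(x))=\mathcal E(x)-\tau\mathcal S(x)$ has Lipschitz constant $k<1$ on $\Gamma$. By Kirszbraun's theorem it extends to a map $\mathbb S\to\mathbb S$ with the same constant. It remains to smooth this extension.

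Let $d(\xi)=\operatorname{dist}(\xi,\Gamma)/|\xi|$. Where $d$ is small, the nearest-point projection $P$ onto $\Gamma$ is smooth and one-homogeneous, with $\|\nabla P\|\le1+Cd$. For small $\eta>0$, take a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\eta,\infty)$, and satisfies $|s\chi'(s)|\le\eta$. Put
$$G_1=(1-\chi(|\xi|))\big(G+\chi(d)(G\circ P-G)\big).$$
Since $|G|\le|\xi|$ and $|G\circ P-G|\le d|\xi|$, we have $\operatorname{Lip}G_1\le k+C\eta<1$. The map $G_1$ vanishes near $0$. In a conical neighbourhood of $\Gamma\setminus\{0\}$ it equals the smooth map $(1-\chi(|\xi|))\,G\circ P$.

Let $\delta\ge0$ be one-homogeneous, smooth away from $0$, and zero exactly on $\Gamma$, with sufficiently small Lipschitz constant. With a standard mollifier $\rho$ on $\mathbb S$, set
$$G_2(\xi)=\int G_1(\xi+\delta(\xi)\zeta)\rho(\zeta)\,d\zeta .$$
Then $\operatorname{Lip}G_2<1$, $G_2$ vanishes near $0$, and $G_2=G$ on $\Gamma\cap\{|\xi|\ge\eta\}$. Moreover $G_2$ is smooth, with $|\nabla^2G_2|\le C/(1+|\xi|)$. Near $\Gamma$ this follows from the homogeneity of $G\circ P$. Elsewhere it follows because the mollification radius is comparable to $|\xi|$.

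Thus $A=(\mathrm{Id}-G_2)/\tau$ is smooth and satisfies (A) and (S) with $p=2$ and $\mu=1$. Finally,
$$Du(x)=\mathcal E(r^a\hat x),\qquad\sigma(x)^\circ=\mathcal S(r^a\hat x),\qquad|Du|\approx r^a .$$
For small $\eta$ we have $|Du|\ge\eta$ in $B_1$, so $A(Du)=\sigma^\circ$ there. With $\pi=-\frac13\operatorname{tr}\sigma$, the pair $(u,\pi)\in W^{1,2}(B_1)\times L^2(B_1)$ solves (1.1) with $F=0$. Since $a<0$, $Du$ is unbounded near $0$. ∎
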